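\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\NNN}{\mathcal N}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Newt}{\operatorname{Newt}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
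\theoremstyle{definition}
\newtheorem{para}[equation]{}
\newtheorem{remark}[equation]{Remark}

\title{Solid monomial subgroups of the Cremona group of rank $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=(\ZZ/m)^n\rtimes\Sym_{n+1}$ act on $\PP^n$, $n\ge4$, by monomial
matrices. We prove that $\PP^n$ is $G$-birationally solid if and only if
$2m\ge n+1$, and in this case we find all its $G$-Mori models. For other
finite groups normalizing a torus we give explicit sufficient conditions for
solidity in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite subgroup of the Cremona group $\Cr_n(\CC)$, $n\ge2$.
By the equivariant minimal model program, the action of $G$ becomes biregular
on some $G$-Mori fiber space $Y\to Z$ (see \cite{BCHM}, \cite{Pr}). We call $G$
\emph{solid} if $Z$ is a point for every such model. The solid subgroups of
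$\PGL_{n+1}(\CC)$ are known for $n=2$ \cite{Sak}, \cite{Pin} and for $n=3$
\cite{CSh}, \cite{CSa}. Much less is known for $n\ge4$ (cf.\ \cite{CMS}).

This paper deals with groups that normalize a torus. Let $T$ be an
$n$-dimensional torus with character lattice $M$ and cocharacter lattice $N$,
and let $T[m]$ be its $m$-torsion subgroup. The automorphisms of the variety
$T$ form a subgroup $\Aut(T)=T\rtimes\GL(N)$ of $\Cr_n(\CC)$. The image of a
subgroup $G\subset\Aut(T)$ in $\GL(N)$ is called its \emph{Weyl group} and is
denoted by $W$. We say that $W$ is \emph{irreducible} if $N_\QQ$ is an
irreducible representation of $W$.

\begin{theorem}[\cite{CDK}]\label{th-CDK}
Let $X$ be a terminal toric Fano variety and let $G_X$ be the normalizer of $T$
in $\Aut(X)$. Assume that $\rk\Cl(X)^{G_X}=1$ and that $G_X/T$ is irreducible.
Then every finite subgroup of $G_X$ that maps onto $G_X/T$ and has
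sufficiently large order is solid.
\end{theorem}

How large must the group be? Explicit answers are available for threefolds
\cite{CDK}, \cite{CSa}, \cite{St}. We study this question in arbitrary
dimension.

For an irreducible $W$ and a primitive vector $\rho\in N$, let $X_\rho\supset T$
be the toric Fano variety whose fan consists of the cones over the faces of
$\conv(W\rho)$. Let $e_0,\dots,e_n\in N$ be the primitive vectors of the fan
of $\PP^n$. For the full monomial group the answer is exact.

\begin{theorem}\label{th-Pn}
Let $n\ge4$ and let $G=T[m]\rtimes\Sym_{n+1}\subset\PGL_{n+1}(\CC)$. Then $G$
is solid if and only if
\[
2m\ge n+1 .
\]
If this inequality holds, then the $G$-Mori fiber spaces birational to $\PP^n$
are precisely the toric varieties $X_k:=X_{e_1+\dots+e_k}$, $1\le k\le n$, with
their standard embeddings of $T$.
\end{theorem}

For an arbitrary irreducible Weyl group we obtain an effective form of
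Theorem~\ref{th-CDK}.

\begin{theorem}\label{th-toric}
Let $G\subset\Aut(T)$ be a finite subgroup with irreducible Weyl group $W$.
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $-1\in W$ and $G\supset T[m]$ for some $m\ge2$;
\item[(ii)] $G\supset T[m]$ for some $m\ge n+1$;
\item[(iii)] $|G\cap T|\ge4^n(n+1)^{n+1}$.
\end{enumerate}
Then $G$ is solid. Moreover, every $G$-birational map from $T$ to a $G$-Mori
fiber space is, up to isomorphism, one of the embeddings $T\subset X_\rho$.
\end{theorem}

\begin{remark}
(i) The bound $m\ge2$ in (i) is sharp for each $n$. Indeed, let $G=W$ be the
group of all permutations and inversions of the coordinates $x_i$ of $T$. It
acts linearly in the coordinates $(x_i-1)/(x_i+1)$, so it preserves a
$\PP^1$-fibration over $\PP^{n-1}$.

(ii) By Proposition~\ref{prop-pencil}, the number $n+1$ in (ii) cannot be
replaced by $\lfloor n/2\rfloor$, and the bound in (iii) cannot be replaced by
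$\lfloor n/2\rfloor^n$. Thus the $n$-th root of the best bound in (iii) grows
linearly in $n$. We do not determine the exact constants in (ii) and (iii), and
we do not classify all solid subgroups of $\PGL_{n+1}(\CC)$.
\end{remark}

Let $\iota\colon t\mapsto t^{-1}$ be the standard Cremona involution.

\begin{corollary}
Let $G$ be as in Theorem~\ref{th-Pn}, with $2m\ge n+1$. If $g\in\Cr_n(\CC)$
conjugates $G$ into $\PGL_{n+1}(\CC)$, then $g$ or $g\iota$ is linear. The
normalizer of $G$ in $\Cr_n(\CC)$ is $G\rtimes\langle\iota\rangle$.
\end{corollary}

\begin{proof}
The map $g$ identifies some $X_k$ with $\PP^n$. Since
$\rk\Cl(X_k)=\binom{n+1}k-n$, we have $k=1$ or $k=n$. This is the first
assertion. The involution $\iota$ normalizes $G$. A linear map $g$ normalizing
$G$ preserves the largest abelian normal subgroup $T[m]$, so it permutes the
coordinate points. Modulo $G$ we may take $g\in T$. Then $g^m$ commutes with
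$\Sym_{n+1}$, whence $g^m=1$.
\end{proof}

We use the Noether--Fano method, with the threshold of a linear system read off
from its Newton polytope, as in Fine's construction
\cite[Appendix to \S4]{Re}. Singularities of initial forms are bounded by the
standard Frobenius splitting of a torus. To pass from log canonical to canonical
singularities we use inversion of adjunction, as in Pukhlikov's theorem on
direct products \cite{Pu}. The last possible centers are excluded by counting
them with Nadel vanishing, a device used, e.g., in \cite{CSh}. Boundedness of
Fano varieties is not needed.

\section{Preliminaries}

Throughout, $G\subset\Aut(T)$ is finite and $W$ is irreducible. Since $n\ge2$,
the group $W$ fixes no nonzero vector. Hence a $W$-invariant rational polytope
other than $\{0\}$ has dimension $n$ and centroid $0$. This applies to
$\conv(W\rho)$ and to its polar
\[
P_\rho=\{u\in M_\RR \mid \langle u,\gamma\rho\rangle\ge-1
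\text{ for all }\gamma\in W\}.
\]
Mori fiber spaces are projective, terminal and $G\QQ$-factorial. The rays of the
fan of $X_\rho$ form one $W$-orbit, so $\Cl(X_\rho)_\QQ^G$ is spanned by the
canonical class. Thus $X_\rho$ is a $G$-Mori fiber space over a point whenever
it is terminal.

\begin{para}\textbf{Valuations.}
By a valuation we mean $v=\ord_E$, where $E$ is a prime divisor on a normal
model. We write $a_U(v)$ for its log discrepancy with respect to a variety $U$.
Let $\omega$ be the invariant volume form on $T$ and put
$a(v)=\ord_E(\omega)+1$. This is the log discrepancy with respect to any
complete toric variety with its full boundary. Define $\nu(v)\in N$ by
$\langle u,\nu(v)\rangle=v(x^u)$. Then $\nu(v)=0$ exactly when $v$ has a center
on $T$, and in this case $a(v)=a_T(v)$.

For a Laurent polynomial $f\ne0$ and $\nu\in N$, let $v_\nu(f)$ be the minimum
of $\nu$ on the Newton polytope $\Newt(f)$. Let $\ini_\nu f$ be the sum of the
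terms of $f$ on which this minimum is attained. For primitive $\nu$, the
function $v_\nu$ is a toric valuation and $a(v_\nu)=0$. For a finite-dimensional
space of functions $V$ we put $v(V)=\min_{f\in V}v(f)$.
\end{para}

\begin{para}\textbf{Singularities of pairs.}\label{facts}
We abbreviate log canonical to lc. Three standard facts will be used.

(i) Let $H$ be a smooth divisor on a smooth variety $U$, and let $\Delta$ be an
effective $\QQ$-divisor not containing $H$. Then $(U,H+\Delta)$ is lc at a point
of $H$ if and only if $(H,\Delta|_H)$ is \cite{Kaw}. In particular, if
$(H,\Delta|_H)$ is lc, then $v(\Delta)\le a_U(v)-1$ for every $v$ centered
in~$H$.

(ii) Let $\Delta$ be an effective $\QQ$-divisor on $\PP^r$ of degree at most
$r+1+j$, where $j\in\ZZ$. Then the non-lc locus of $(\PP^r,\Delta)$ has at most
$h^0(\mathcal O_{\PP^r}(j))$ isolated points. This is Nadel vanishing
\cite[9.4.8]{Laz} applied to $(1-\varepsilon)\Delta$.

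(iii) Let $Z$ be a non-canonical center of codimension $c$ of a pair on a
smooth variety. Restrict the pair to a general fiber of a morphism to an
$(n-c)$-dimensional variety dominated by $Z$, or, on $\PP^n$, to a general
$\PP^c$. Then the restriction has a zero-dimensional non-canonical center.
Likewise, the non-lc locus is compatible with such restrictions. Both statements
follow from Bertini's theorem on a log resolution.
\end{para}

\begin{lemma}\label{lem-initial}
Let $f$ be a Laurent polynomial, $\lambda\in\QQ_{>0}$, and $\nu=\nu(v)$. If
\[
\lambda\bigl(v(f)-v_\nu(f)\bigr)>a(v),
\]
then $(T,\lambda\dv\ini_\nu f)$ is not lc. If in addition its non-lc locus lies
in the zero set of a factor $L$ of $\ini_\nu f$, then $v(L)>v_\nu(L)$.
\end{lemma}

\begin{proof}
Take a smooth projective toric variety $X$ whose fan refines the normal fan of
$\Newt(f)$. Let $D$ be its boundary and $B$ the closure of $\dv f$. Then $B$
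contains no orbit, and $v(B)=v(f)-v_\nu(f)$. So $(X,D+\lambda B)$ is not lc at
the generic point $\xi$ of the center of $v$. This point lies in the orbit $O$
whose cone contains $\nu$ in its relative interior. Applying \ref{facts}(i)
successively to the components of $D$ through $O$, we see that
$(O,\lambda B|_O)$ is not lc at $\xi$. The pull-back of $B|_O$ under the
quotient map $T\to O$ is $\dv\ini_\nu f$, which proves the first assertion.
If $x^u$ is a monomial of $L$, then $x^{-u}L$ is a function on $O$. It vanishes
at $\xi$, which proves the second.
\end{proof}

For a sublattice $\Lambda\subset M$ of finite index and a polytope
$Q\subset M_\RR$, put
\[
\ell_\Lambda(Q)=\max\{t \mid tu\in Q-Q\text{ for some }0\ne u\in\Lambda\}.
\]

\begin{lemma}\label{lem-Frobenius}
Suppose that the exponents of a Laurent polynomial $f\neq 0$ lie in one coset of
$\Lambda$, and that $\lambda\,\ell_\Lambda(\Newt f)\le1$. Then
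$(T,\lambda\dv f)$ is lc.
\end{lemma}

\begin{proof}
Dividing by a monomial and passing to an \'etale quotient of $T$, we may assume
that $\Lambda=M$ and that $0$ is a vertex of $Q=\Newt(f)$. Fix a rational number
$0<\lambda'<\lambda$. Reduce $f$ to a finite field $\kappa$ of characteristic $p$
so that its constant term stays nonzero. For a large power $q$ of $p$ we have
$s:=\lceil\lambda'q\rceil<\lambda q$. If $qu\in sQ$ with $0\ne u\in M$, then
$\ell_M(Q)\ge q/s>1/\lambda$. Hence $sQ\cap qM=\{0\}$. Therefore the Frobenius
splitting $\kappa[M]\to\kappa[qM]$ that discards all other monomials sends $f^s$
to a nonzero constant. So these reductions of $(T,\lambda'\dv f)$ are $F$-pure,
and the pair is lc by \cite[\S3]{HW}. Now let $\lambda'$ tend to $\lambda$.
\end{proof}

\begin{lemma}\label{lem-two}
Let $\Delta$ be an effective $\QQ$-divisor on $\PP^r$ of degree at most $2$.
The non-lc locus of $(\PP^r,\Delta)$ is either empty or a single hyperplane,
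which has coefficient $>1$ in $\Delta$.
\end{lemma}

\begin{proof}
A component of codimension $c\ge2$ would give an isolated non-lc point on a
general $\PP^c$. This contradicts \ref{facts}(ii) with $j=1-c$. Components of
codimension one have coefficient $>1$, so their total degree is at most one.
\end{proof}

\begin{para}\textbf{Invariant systems.}\label{systems}
An \emph{invariant system} is a $G$-stable subspace $V\subset\CC[M]$ with
$2\le\dim V<\infty$ whose elements have no common factor other than units.
The convex hull of all exponents occurring in $V$ is a $W$-invariant polytope
$P_V\ne\{0\}$. Hence $h(\nu):=-v_\nu(V)$ is a convex $W$-invariant function with
positive integer values on $N\setminus\{0\}$. Let $h_0$ be the least of these
values. A vector $\rho$ with $h(\rho)=h_0$ is called \emph{minimal}; it is
primitive. Put $\lambda=1/h_0$. Then
\begin{equation}\label{eq-minimal}
\lambda P_V\subset P_\rho,\qquad
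\lambda v_\nu(V)\le-1\quad\text{for all }0\ne\nu\in N .
\end{equation}
We say that $V$ is \emph{canonical} if
\begin{equation}\label{eq-canonical}
\lambda v(V)\le a(v)-1
\end{equation}
for every valuation $v$.
\end{para}

\begin{proposition}\label{prop-NF}
Assume that all invariant systems are canonical. Let $T\dashrightarrow Y$ be a
$G$-birational map to a $G$-Mori fiber space $Y\to Z$. Then $Z$ is a point.
Moreover, there is an invariant system such that, for each of its minimal
vectors $\rho$, the induced map $X_\rho\dashrightarrow Y$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $V'\subset\CC(T)$ be a $G$-stable subspace with $2\le\dim V'<\infty$. Choose
$\Phi\in\CC(T)^*$ so that $\Phi V'$ consists of Laurent polynomials with no
common factor. The divisor of $\Phi$ on $T$ is $G$-invariant. Replace $V'$ by
the span of its $|G|$-fold products, and $\Phi$ by $\prod_{g\in G}g\Phi$. Then
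$\Phi$ is $G$-invariant and $V=\Phi V'$ is an invariant system. Put
$B=-\sum_E\ord_E(V')E$, where $E$ runs over the prime divisors of $Y$. By
\eqref{eq-canonical},
\begin{equation}\label{eq-effective}
\dv_Y\omega-\lambda\dv_Y\Phi+\lambda B\ge0 .
\end{equation}

If $\dim Z>0$, start with a subspace $V'\subset\CC(Z)$. Then $B$ misses a general
fiber, and \eqref{eq-effective} contradicts the relative ampleness of $-K_Y$.
So $Z$ is a point.

Now start with $V'=H^0(Y,-rK_Y)\cdot\omega^r$, where $r$ is even and $-rK_Y$ is
very ample. After the above replacement we change $r$ to $r|G|$; the
corresponding subsystem of $|-rK_Y|$ is still base point free. Hence
$B\sim-rK_Y$ and
\begin{equation}\label{eq-discrepancy}
a_Y(v)=a(v)-\tfrac1r\bigl(v(V)-v(\Phi)\bigr)
\end{equation}
for all $v$. As $Y$ is terminal, $a_Y(v)\ge1$, with equality exactly for the
divisors on $Y$. Applying this to the prime divisors of $T$, we find that $\Phi$
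is a Laurent polynomial. Its Newton polytope is $W$-invariant, so
$v_\rho(\Phi)\le0$, with equality only if $\Phi$ is constant. For a minimal
vector $\rho$, formula \eqref{eq-discrepancy} gives $h_0+v_\rho(\Phi)\ge r$.
On the other hand, \eqref{eq-effective} gives $h_0\le r$. Therefore $h_0=r$ and
$\Phi$ is constant.

It now follows from \eqref{eq-discrepancy} that every prime divisor of $X_\rho$
appears on $Y$. Let $E$ be the sum of the remaining prime divisors of $Y$. If
$E\ne0$, then $E$ is ample, being effective and $G$-invariant. A nonconstant
function with poles only along $E$ would then be regular on $X_\rho$, which is
impossible. Thus $X_\rho\dashrightarrow Y$ is an isomorphism in codimension one.
Both varieties are Fano, so it is an isomorphism.
\end{proof}

From now on we fix an invariant system $V$ and keep the notation of
\ref{systems}. Our task is to prove \eqref{eq-canonical}.

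\section{Proof of Theorem \ref{th-toric}}

Let $\Lambda\subset M$ be the lattice of characters trivial on $G\cap T$. It is
$W$-stable and has index $|G\cap T|$. The space $V$ is spanned by eigenvectors of
$G\cap T$, and the exponents of each eigenvector lie in one coset of $\Lambda$.

\begin{proposition}\label{prop-thin}
Let $\rho$ be a minimal vector. The system $V$ is canonical in each of the
following cases:
\begin{enumerate}
\item[(a)] $G\supset T[m]$ and $\langle u,\rho\rangle\le m-1$ for all
$u\in P_\rho$;
\item[(b)] $\ell_\Lambda(P_\rho)\le1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) each $\gamma\rho$ maps $P_\rho$ into $[-1,m-1]$. Moreover,
$\Lambda\subset mM$, so for $0\ne u\in\Lambda$ there is $\gamma\in W$ with
$|\langle u,\gamma\rho\rangle|\ge m$. Thus $\ell_\Lambda(P_\rho)\le1$ in both
cases.

Let $\nu=\nu(v)\ne0$. Choose an eigenvector $f\in V$ with $v_\nu(f)=v_\nu(V)$.
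By Lemma~\ref{lem-Frobenius} the pair $(T,\lambda\dv\ini_\nu f)$ is lc.
Lemma~\ref{lem-initial} and \eqref{eq-minimal} give
\[
\lambda v(V)\le\lambda v(f)\le a(v)+\lambda v_\nu(V)\le a(v)-1 .
\]

Let $\nu(v)=0$. If $v$ is a prime divisor of $T$, then $v(V)=0$ and $a(v)=1$.
So we may assume that the center of $v$ has codimension $c\ge2$; then
$a(v)\ge2$. In case (b) the pair $(T,2\lambda\dv f)$ is lc for any eigenvector
$f$, whence $\lambda v(V)\le a(v)/2\le a(v)-1$.

In case (a), suppose that \eqref{eq-canonical} fails. Choose linearly independent
vectors $\rho_1,\dots,\rho_n\in W\rho$ and pull $V$ back along the \'etale map
$(\rho_1,\dots,\rho_n)\colon(\CC^*)^n\to T$. The resulting system is stable under
multiplication of each coordinate by $m$-th roots of unity, and its exponents lie
in $\lambda^{-1}[-1,m-1]^n$. Give general values to $n-c$ coordinates that are
algebraically independent on the center. By \ref{facts}(iii) we obtain a system
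on $(\CC^*)^c$ with the same two properties, without fixed components, and with
a point $z$ as a non-canonical center. Its restriction to $H=\{x_1=z_1\}$ is
nonzero. So the restriction contains a polynomial $f\ne0$ whose exponents lie in
one coset of $m\ZZ^{c-1}$. By Lemma~\ref{lem-Frobenius} the pair
$(H,\lambda\dv f)$ is lc. This contradicts \ref{facts}(i).
\end{proof}

\begin{lemma}\label{lem-volume}
For every primitive $\rho$ we have
$\bigl(2\ell_\Lambda(P_\rho)\bigr)^n\,|G\cap T|\le4^n(n+1)^{n+1}$.
\end{lemma}

\begin{proof}
Put $P=P_\rho$ and $t=\ell_\Lambda(P)$, and normalize the volume so that $M$ has
covolume $1$. The polytope $P-P$ is symmetric and $W$-invariant. So it contains
$\pm tu_1,\dots,\pm tu_n$ for some linearly independent $u_i\in\Lambda$, and
\[
\vol(P-P)\ge(2t)^n|G\cap T|/n!\,.
\]
Take linearly independent $\rho_1,\dots,\rho_n\in W\rho$. The functions
$z_i=1+\langle u,\rho_i\rangle$ are non-negative on $P$ and have mean value $1$.
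By Markov's inequality, the part of $P$ where $\sum z_i\le n+1$ has volume at
least $\vol(P)/(n+1)$. This part lies in a simplex of volume at most
$(n+1)^n/n!$. Hence $\vol(P)\le(n+1)^{n+1}/n!$. It remains to apply the
Rogers--Shephard inequality $\vol(P-P)\le\binom{2n}n\vol(P)$, see \cite{RS}.
\end{proof}

If $-1\in W$, then $\langle u,\rho\rangle\le1$ on $P_\rho$. In general $P_\rho$
has centroid $0$, so $-P_\rho\subset nP_\rho$ and $\langle u,\rho\rangle\le n$ on
$P_\rho$. Thus conditions (i) and (ii) of Theorem~\ref{th-toric} each imply (a).
Condition (iii) implies (b) by Lemma~\ref{lem-volume}. Together with
Proposition~\ref{prop-NF}, this proves the theorem.

\section{Proof of Theorem \ref{th-Pn}}

Here $G=T[m]\rtimes\Sym_{n+1}$, $N=\ZZ^{n+1}/\ZZ(1,\dots,1)$, and
$e_I=\sum_{i\in I}e_i$. We begin with the necessity of the inequality.

\begin{proposition}\label{prop-pencil}
If $2m\le n$, then $G$ is not solid.
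\end{proposition}

\begin{proof}
The pencil spanned by $\sum x_i^{2m}$ and $(\sum x_i^m)^2$ is $G$-invariant. Its
general member is smooth: off the base locus by Bertini's theorem, and on it
because the gradient of $\sum x_i^{2m}$ does not vanish. So this member is a
Fano hypersurface. Resolve the pencil equivariantly and run the $G$-equivariant
minimal model program over $\PP^1$. It ends with a Mori fiber space whose base
dominates $\PP^1$.
\end{proof}

For the rest of the paper $n\ge4$ and $2m\ge n+1$. In particular, $m\ge3$.

\begin{lemma}\label{lem-hypersimplex}
\begin{enumerate}
\item[(i)] The varieties $X_1,\dots,X_n$ are terminal.
\item[(ii)] Some vector $e_I$ with $1\le|I|\le n$ is minimal for $V$.
\item[(iii)] If $e_I$ is minimal and $2\le|I|\le n-1$, then $V$ is canonical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|I|=k$ and let $\nu\ne0$ be a lattice point of $\conv(We_I)$. Any two
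coordinates of $\nu$ differ by at most $1$, so $\nu=e_J$. The functions
$(n+1)\nu_i-\sum_j\nu_j$ take values in $[-k,n+1-k]$ on this polytope, which
forces $|J|=k$. Thus $\nu$ is a vertex, and $X_k$ is terminal.

(ii) No vector $e_i-e_j$ is minimal, because $(n+1)e_i=\sum_{j\ne i}(e_i-e_j)$
and $h$ is convex. Take a minimal vector $\rho$ that is shortest for the
$W$-invariant Euclidean norm. If $\rho_i-\rho_j\ge2$, then $\rho-e_i+e_j$ is
nonzero and lies strictly between $\rho$ and its image under the transposition
$(ij)$. It is a shorter minimal vector, a contradiction.

(iii) Applying $\iota$ if necessary, we may assume that $k=|I|\le(n+1)/2$.
For $u\in P_{e_I}$, average the inequalities $\langle u,e_J\rangle\ge-1$ over the
$k$-element sets $J$ disjoint from $I$. We get
$\langle u,e_I\rangle\le(n+1)/k-1\le m-1$, so Proposition~\ref{prop-thin}(a)
applies.
\end{proof}

\begin{para}\textbf{The remaining case.}
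Using $\iota$ once more, we may assume that $e_0,\dots,e_n$ are minimal.
Let $V^\natural$ be the span of the products $\prod_{g\in G}g f_0$ with
$f_0\in V$. Its elements are $G$-invariant, and $v(V^\natural)=|G|\,v(V)$ for
all $v$. Put $\mu=\lambda/|G|$ and $y_i=x_i^m$. Each $f\in V^\natural$ can be
written as
\[
f=\frac{F(y_0,\dots,y_n)}{(x_0\cdots x_n)^{1/\mu}},
\]
where $F$ is a symmetric form of degree $d$, and
\begin{equation}\label{eq-degree}
\mu d=(n+1)/m\le2 .
\end{equation}
These forms define a linear system $\NNN$ on $\PP^n_y$ without fixed components.

We fix a general $f\in V^\natural$ and the corresponding form $F$. Then
$\Newt(f)=|G|P_V$, and $F$ is not divisible by $\sum y_i$. Let
$\pi\colon\PP^n_x\to\PP^n_y$ be the quotient map and let $D\subset\PP^n_x$ and
$D'\subset\PP^n_y$ be the toric boundaries. Put $B=\{F=0\}$ and
$H=\{\sum y_i=0\}$. For every $v$ we have
\begin{equation}\label{eq-translate}
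\lambda v(V)\le\mu v(f),\qquad
a(v)-\mu v(f)=a_{\PP^n_x}(v)-\mu v(\pi^*B).
\end{equation}
Finally, let $S=\pi^{-1}(H)$ be the Fermat hypersurface, and let
$\Sigma\subset\PP^n_x$ be the $G$-orbit of the point $(1:1:0:\dots:0)$. This orbit
has $m\binom{n+1}2$ points and is disjoint from $S$.
\end{para}

\begin{proposition}\label{prop-interior}
Inequality \eqref{eq-canonical} holds if $\nu(v)=0$.
\end{proposition}

\begin{proof}
Since $\pi$ is \'etale on $T$, it is enough to show that $(\PP^n_y,\mu\NNN)$ is
canonical. Let $Z$ be a non-canonical center, of codimension $c\ge2$.

If $c=2$, then $\mu\NNN$ has multiplicity $>1$ along each component of the
$\Sym_{n+1}$-orbit of $Z$. A general plane cannot meet this orbit in two points:
by \eqref{eq-degree}, the line through them would be a fixed component of the
restricted system. So $Z$ is an invariant linear subspace of codimension $2$.
But the permutation representation of $\Sym_{n+1}$ has no two-dimensional
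subrepresentation.

If $c\ge3$, restrict to a general $\PP^c$, so that the center becomes a point.
The restriction of $\NNN$ to a general hyperplane of $\PP^c$ through this point
has no fixed components. Hence its general member is reduced. As $\mu\le1$, this
member taken with coefficient $\mu$ is lc by Lemma~\ref{lem-two}. This
contradicts \ref{facts}(i).
\end{proof}

\begin{proposition}\label{prop-Fermat}
Inequality \eqref{eq-canonical} holds if the center of $v$ on $\PP^n_x$ lies
in~$S$.
\end{proposition}

\begin{proof}
Put $\Delta=(1-1/m)D'+\mu B$. We claim that $(H,\Delta|_H)$ is lc. Granting this,
$(\PP^n_y,H+\Delta)$ is lc near $H$ by \ref{facts}(i). Since
\[
K_{\PP^n_x}+S+\mu\pi^*B=\pi^*(K_{\PP^n_y}+H+\Delta),
\]
the pair $(\PP^n_x,S+\mu\pi^*B)$ is lc near $S$. The proposition then follows
from \eqref{eq-translate}.

To prove the claim, let $v'$ be a valuation of $\CC(H)$, and let $w_i\ge0$ be its
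value on the divisor $\{y_i=0\}$. Let $J_1,J_2,\dots$ be the level sets of $w$,
in increasing order. Then $w=0$ on $J_1$, and $|J_1|\ge2$ because $\sum y_i=0$ on
$H$. Choose $j\in J_1$. The $y_i$ with $i\ne j$ are homogeneous coordinates on
$H$, and they make $H$ a toric variety.

Denote by $\sigma_k$ the elementary symmetric polynomials in all the $y_i$, and
by $\sigma_k(J)$ those in the variables indexed by $J$. Modulo $\sigma_1$, the
form $F$ equals a nonzero form $\tilde F\in\CC[\sigma_2,\dots,\sigma_{n+1}]$.
Note that $\tilde F$ has degree at most $d/2$ in each $y_i$. If
$k=|J_1|+\dots+|J_{t-1}|+k'$ with $1\le k'\le|J_t|$, then
\[
\ini_w\sigma_k=\sigma_{k'}(J_t)\prod_{s<t}\sigma_{|J_s|}(J_s).
\]
The polynomials $\sigma_{k'}(J_t)$ other than $\sigma_1(J_1)$ are algebraically
independent modulo $\sigma_1(J_1)$. As $|J_1|\ge2$, the same is true of
$\ini_w\sigma_2,\dots,\ini_w\sigma_{n+1}$. Therefore $\ini_w\tilde F$ is not
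divisible by $\sigma_1(J_1)$. It follows that
\[
\Psi:=\ini_w(F|_H)=\ini_w\tilde F \bmod \sigma_1(J_1).
\]
Since $\tilde F$ is symmetric, the weight of $\Psi$ is at most
$d\sum w_i/(n+1)$.

Suppose that $\Psi$ has a linear factor $L$ of multiplicity $>1/\mu\ge d/2$. Such
a factor is unique. It involves only variables from $J_1$, because $\Psi$ has
degree at most $d/2$ in each of the others. Hence $L$ spans an invariant line in
the standard representation of the symmetric group of $J_1$. So $|J_1|=2$ and $L$
is a coordinate. By Lemma~\ref{lem-two} we conclude that $\mu\dv\Psi$ is lc on
the torus of $H$. Now Lemma~\ref{lem-initial}, together with $w_j=0$ and
\eqref{eq-degree}, gives
\[
\mu v'(B|_H)\le\Bigl(a_H(v')-\sum w_i\Bigr)+\frac1m\sum w_i .
\]
This is the claim.
\end{proof}

\begin{lemma}\label{lem-bad}
Let $\nu=\nu(v)$ and assume that $\mu(v(f)-v_\nu(f))>a(v)$. Then the center of
$v$ on $\PP^n_x$ lies in $S$ or is a point of $\Sigma$. Furthermore, $F$ has
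degree $>1/\mu$ in each variable.
\end{lemma}

\begin{proof}
Normalize $\nu$ by $\min\nu_i=0$. By Lemmas~\ref{lem-initial} and \ref{lem-two},
the form $\ini_\nu F$ has a unique linear factor $L$ of multiplicity
$>1/\mu\ge d/2$, and $L$ is not a coordinate. As $F$ is symmetric, the second
assertion follows.

The variables of $L$ belong to one level set $J$ of $\nu$. By uniqueness, $L$ is
semi-invariant under the permutations of $J$. So, up to a scalar, either
$L=\sum_{j\in J}y_j$, or $J=\{j,j'\}$ and $L=y_j-y_{j'}$. For $j\in J$, some
monomial of $\ini_\nu F$ has degree $>d/2$ in $y_j$. If $\nu_i<\nu_j$ for some
$i$, then exchanging $y_i$ and $y_j$ gives a monomial of $F$ of smaller weight,
which is impossible. Thus $J=\{i\mid\nu_i=0\}$. The coordinates outside $J$
vanish on the center of $v$, and so does $\pi^*L$ by Lemma~\ref{lem-initial}.
The two possibilities for $L$ give the two possibilities for the center.
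\end{proof}

\begin{proposition}\label{prop-boundary}
Inequality \eqref{eq-canonical} holds if $\nu(v)\ne0$.
\end{proposition}

\begin{proof}
Suppose that it fails. Then $\mu v(f)>a(v)-1$, while $\mu v_{\nu(v)}(f)\le-1$ by
\eqref{eq-minimal}. So Lemma~\ref{lem-bad} applies. By
Proposition~\ref{prop-Fermat}, the center of $v$ is a point of $\Sigma$.

Put $\theta=1/(n-1)$. By the second assertion of Lemma~\ref{lem-bad}, the
polytope $\mu\Newt(f)$ contains a point $u$ with $u_0>m-1$. Averaging over the
stabilizer of the index $0$, we see that it contains
$\frac{u_0}n(n,-1,\dots,-1)$. Since $u_0/n>2/n\ge\theta$, it contains
$\theta P_{e_0}$. The minimum of $\nu(v')$ on $P_{e_0}$ equals $-v'(D)$, so
\begin{equation}\label{eq-slack}
\mu v_{\nu(v')}(f)\le-\theta v'(D)\qquad\text{for all }v'.
\end{equation}

Consider the $G$-invariant divisor $\Theta=\mu\pi^*B+\theta D$. By
\eqref{eq-translate}, the log discrepancy of $v'$ with respect to
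$(\PP^n_x,\Theta)$ equals
\[
a(v')-\mu v'(f)-\theta v'(D).
\]
By Lemma~\ref{lem-bad} and \eqref{eq-slack}, this number is non-negative unless
the center of $v'$ lies in $S\cup\Sigma$. For $v'=v$ it is negative, because
$v(D)\ge n-1$. Hence each point of $\Sigma$ is an isolated point of the non-lc
locus. Since $\deg\Theta=(n+1)(1+\theta)<n+3$, from \ref{facts}(ii) we get
\[
m\binom{n+1}2\le\binom{n+2}2 ,
\]
that is, $m\le(n+2)/n$. This contradicts $m\ge3$.
\end{proof}

By Lemma~\ref{lem-hypersimplex} and Propositions~\ref{prop-interior} and
\ref{prop-boundary}, every invariant system is canonical.
Proposition~\ref{prop-NF} and Lemma~\ref{lem-hypersimplex}(i),(ii) show that the
$G$-Mori models are exactly the $X_k$. Together with
Proposition~\ref{prop-pencil}, this proves Theorem~\ref{th-Pn}.

\end{document}
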